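\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AG}{\mathrm{AG}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Almost all point set sizes force every intersection size in $\AG(n,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A size $m$ forces the pair $[k,t]$ in $\AG(n,q)$ if every set of $m$ points meets some $k$-dimensional affine subspace in exactly $t$ points. Kovács and Nagy conjectured that for $q=2$ and any fixed pair $[k,t]$, almost all sizes have this property. We prove their conjecture. More precisely, all intersection sizes occur once the density of the set is close enough to a given number that is not a dyadic rational.\\
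We also give two constructions. The first shows that the convergence in the conjecture can be as slow as the functions of the inverse Ackermann hierarchy. The second shows that the statement is false over every other finite field.
\end{abstract}

\section{Introduction}

This paper is about the local structure that a point set $S\subseteq\AG(n,q)$ must have because of its size alone. A $k$-dimensional affine subspace is called a \textit{$k$-flat}, and it is a \textit{$[k,t]$-flat} of $S$ if it contains exactly $t$ points of $S$. Following Kovács and Nagy \cite{KN}, we write $[n,m]_q\to[k,t]$ if every $m$-element set has a $[k,t]$-flat. The \textit{spectrum} and its \textit{density} are
$$Sp_q(n;k,t)=\{m: [n,m]_q\to[k,t]\},\qquad \rho_q(n;k,t)=\frac{|Sp_q(n;k,t)|}{q^n}.$$
The index is dropped when $q=2$.

The model for these notions is a question of Erdős, Füredi, Rothschild and T.~Sós \cite{EFRS}, who asked which edge counts force an induced subgraph of given order and size. For graphs, forcing is the exception: He, Ma and Zhao \cite{He} proved that for all but finitely many pairs the upper density of the forcing edge counts is at most $1/2$. In binary spaces the opposite behaviour was predicted.

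\begin{conj}[Kovács and Nagy, \cite{KN}]\label{conj}
For every $k\ge1$ and $0\le t\le 2^k$ we have $\lim_{n\to\infty}\rho(n;k,t)=1$.
\end{conj}

In \cite{KN} this was verified for $k\le2$ and for $t\in\{0,2^{k-1},2^k\}$, and the bound $\liminf\rho(n;k,t)\ge 2^{1-\ell}$ was proved for $t=2^{k-\ell}$ and $t=3\cdot2^{k-\ell}$, where $2\le\ell<k$. Later work concentrated on the smallest open case $(k,t)=(3,1)$. Kovács \cite{Code} used linear codes to construct sets without $[3,1]$-flats of exponentially many sizes. By counting independent sets in graphs, Kovács and Nagy \cite{Indep} then showed that for $k\ge3$ and infinitely many $n$,
\begin{equation}\label{eq:old}
1-\rho(n;k,1)\ge 2^{-2^{(1+o(1))\sqrt{\log_2 n}}}.
\end{equation}

\subsection{Our main results}

We settle the conjecture in full.

\begin{theorem}\label{main}
For every $k\ge1$ and $0\le t\le2^k$ we have $\lim_{n\to\infty}\rho(n;k,t)=1$.
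\end{theorem}

This follows from a supersaturation theorem which locates the exceptional sizes. A \textit{dyadic rational} is a number $a/2^j$ with integers $a,j\ge0$.

\begin{theorem}\label{dyadic}
Let $k\ge1$, and let $0<\alpha<1$ be a real number that is not a dyadic rational. Then there is $\delta>0$ with the following property. If $S\subseteq\ff_2^n$ satisfies $\left||S|/2^n-\alpha\right|<\delta$, then for every $0\le t\le2^k$ at least a $\delta$ fraction of all $k$-flats are $[k,t]$-flats of $S$.
\end{theorem}

No dyadic rational has this property for all $k$, since a union of $a$ parallel flats of codimension $j$ meets every $(j+1)$-flat in an even number of points.

The closest precedent for Theorem \ref{dyadic} is due to Lovett \cite{Lovett}. In the binary case, he showed that the relative weights of polynomials of bounded degree accumulate only at dyadic rationals. Theorem \ref{dyadic} contains this statement and extends it to common zero sets of arbitrarily many such polynomials. Related gaps for the number of solutions of CNF formulas of bounded width appear in \cite{AW,Tantau}.

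The convergence in Theorem \ref{main} can be extremely slow. Define the Ackermann hierarchy by $A_2(x)=2^x$ and $A_{d+1}(x)=A_d^{(x)}(1)$, where the superscript denotes $x$-fold iteration. Let $\lambda_d(n)$ be the least integer $x\ge1$ with $A_d(x)\ge n$. For $n\ge2$ we have $\lambda_2(n)=\lceil\log_2n\rceil$ and $\lambda_3(n)=\log^*n$.

\begin{theorem}\label{slow}
Let $2\le d<k\le n$ and $t\in Sp(k;d+1,1)$. Then
$$1-\rho(n;k,t)\ge 4^{-\lambda_d(n)}.$$
The condition on $t$ holds whenever $0<t<2^{k-d}$. For fixed $d$ and $k\to\infty$, it holds for all but $o(2^k)$ values $0\le t\le 2^k$.
\end{theorem}

In particular $1-\rho(n;3,1)\ge 1/(4n^2)$ and $1-\rho(n;4,1)\ge4^{-\log^*n}$ for all admissible $n$, which improves \eqref{eq:old}. Moreover $\rho(n;k,1)\le 63/64$ for $k\le n\le A_{k-1}(3)$, and for $k=6$ this range already extends to a tower of $65536$ twos. Hence the dimension beyond which $\rho(n;k,1)>0.99$ has no primitive recursive bound in terms of $k$.

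Conjecture \ref{conj} was posed for $q=2$, and larger fields were left open in \cite{KN}. It turns out that the binary field is the only one for which the statement is true.

\begin{theorem}\label{largeq}
Let $q\ge3$ be a prime power, let $1\le\ell<k\le n$ and $0<t<q^{k-\ell}$. Then $[n,m]_q\not\to[k,t]$ whenever $\frac{q^{n-\ell+1}-1}{q-1}\le m\le q^n$. Hence
$$\rho_q(n;k,t)<\frac{1}{(q-1)q^{\ell-1}}.$$
\end{theorem}

Section \ref{prelim} fixes the notation and states the two results from higher order Fourier analysis that we rely on. Section \ref{avoid} contains the constructions behind Theorems \ref{slow} and \ref{largeq}. Theorems \ref{main} and \ref{dyadic} are proved in Section \ref{find}, which does not depend on Section \ref{avoid}. We close with some remarks and open questions.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

For integers $a\le b$ we write $[a,b]=\{a,\dots,b\}$, and $[r]=\{1,\dots,r\}$. For $S\subseteq\ff_2^n$ we put $S_1=S$ and $S_0=\ff_2^n\setminus S$. When the field is $\ff_q$, we put $\theta_j=(q^j-1)/(q-1)$.

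\begin{lemma}\label{greedy}
If $1\le k\le n$ and $1\le m\le\theta_{n-k+1}$, then $[n,m]_q\to[k,1]$.
\end{lemma}

\begin{proof}
Start from a point of the set. A $[j,1]$-flat with $j<k$ lies in $\theta_{n-j}\ge m$ flats of dimension $j+1$, which are pairwise disjoint outside it. One of them misses the other $m-1$ points, so it is a $[j+1,1]$-flat.
\end{proof}

An \textit{$r$-cube} is an affine map $\phi:\ff_2^r\to\ff_2^n$, not necessarily injective. Thus $\phi(\omega)=x+\omega\cdot h$, where $x\in\ff_2^n$, $h\in(\ff_2^n)^r$ and $\omega\cdot h=\sum_i\omega_ih_i$. Random cubes are always uniformly distributed. A cube \textit{lies in} a set if its image does. Its restrictions to $\omega_r=0$ and $\omega_r=1$ are its \textit{lower} and \textit{upper face}.

\begin{definition}
For a word $c=(c_0,\dots,c_r)\in\{0,1\}^{r+1}$ define $\chi_c:\ff_2^r\to\{0,1\}$ as follows: $\chi_c(0)=c_0$, and $\chi_c(\omega)=c_i$ if $i$ is the largest index with $\omega_i=1$. Given $S\subseteq\ff_2^n$, an $r$-cube $\phi$ is a \textit{copy of $c$} if $\one_S\circ\phi=\chi_c$.
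\end{definition}

For $r\ge1$, a cube is a copy of $c$ if and only if its lower face is a copy of $(c_0,\dots,c_{r-1})$ and its upper face lies in $S_{c_r}$. The set $L_c=\chi_c^{-1}(1)$ has size $c_0+\sum_{i=1}^r c_i2^{i-1}$, so every size in $[0,2^r]$ occurs. These sets are translates of the lexicographic constructions of \cite{KN}.

\subsection{Tools from higher order Fourier analysis}

For a real function $f$ on $\ff_2^n$ and $k\ge2$, the Gowers norm is defined by $\|f\|_{U^k}^{2^k}=\E_\phi\prod_{\omega}f(\phi(\omega))$, where $\phi$ is a random $k$-cube. We have $\|f\|_{U^k}\le\|f\|_\infty$, and the Gowers--Cauchy--Schwarz inequality states that
\begin{equation}\label{eq:gcs}
\Big|\E_\phi\prod_{\omega\in\ff_2^k}f_\omega(\phi(\omega))\Big|\le\prod_{\omega\in\ff_2^k}\|f_\omega\|_{U^k}.
\end{equation}

Put $D_hQ(x)=Q(x+h)-Q(x)$. A map $Q$ from a binary affine space to $\mathbb{R}/\mathbb{Z}$ is a \textit{(non-classical) polynomial of degree at most $d$} if $D_{h_1}\cdots D_{h_{d+1}}Q=0$ for all $h_1,\dots,h_{d+1}$. Composing with an affine map does not raise the degree. Let $\UU_s=2^{-s}\mathbb{Z}/\mathbb{Z}$. If $Q$ has degree $d\ge1$ and $Q(0)=0$, then its values generate $\UU_s$ for some $1\le s\le d$, and $s-1$ is called its \textit{depth} \cite[Lemma 1.7]{TZ}.

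\begin{definition}
A \textit{factor} of \textit{complexity} $C$ is a tuple $P=(P_1,\dots,P_C)$ of non-constant polynomials on $\ff_2^n$ vanishing at $0$. If $P_i$ has degree $d_i$ and depth $s_i-1$, then the \textit{degree} of $P$ is $\max d_i$, and we view $P$ as a map into the group
$$G=\UU_{s_1}\times\dots\times\UU_{s_C}.$$
The fibres of $P$ are its \textit{atoms}. A factor $P'$ \textit{refines} $P$ if $P$ is a function of $P'$. For a binary affine space $E$, let $H(E)$ be the group of all maps $E\to G$ whose $i$th coordinate has degree at most $d_i$ for each $i$. We abbreviate $H(\ff_2^r)$ to $H_r$.
\end{definition}

Note that $|G|$ is a power of $2$, that $H_0=G$, and that $P\circ\phi\in H_r$ for every $r$-cube $\phi$.

\begin{lemma}\label{groups}
\begin{enumerate}[label=(\roman*)]
\item If $E$ is a flat of $F$, then the restriction $H(F)\to H(E)$ is a surjective homomorphism.
\item For $v,w\in G$ and $r\ge1$, the map equal to $v$ on $\{\omega_r=0\}$ and to $w$ on $\{\omega_r=1\}$ belongs to $H_r$.
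\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compose with an affine retraction $F\to E$. For (ii) it suffices to take $r=1$. Any $b:\ff_2\to\UU_{s_i}$ satisfies $D_1^{s_i+1}b=(-2)^{s_i}D_1b=0$, so its degree is at most $s_i\le d_i$.
\end{proof}

\begin{theorem}[Tao and Ziegler, \cite{TZ}]\label{inverse}
For $k\ge2$ and $\eta>0$ there is $\eps>0$ with the following property. If $f:\ff_2^n\to[-1,1]$ has $\|f\|_{U^k}\ge\eta$, then $|\E_xf(x)e^{-2\pi iQ(x)}|\ge\eps$ for some polynomial $Q$ of degree at most $k-1$.
\end{theorem}

We use it through a standard corollary, in which $\E[f|P]$ denotes the function obtained by averaging $f$ over the atoms of $P$.

\begin{corollary}\label{weak}
Let $k\ge2$, $\eta>0$ and $f:\ff_2^n\to[-1,1]$. To any factor one can append $O_{k,\eta}(1)$ polynomials of degree at most $k-1$ so that the resulting factor $P'$ satisfies $\|f-\E[f|P']\|_{U^k}\le\eta$.
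\end{corollary}

\begin{proof}
While the inequality fails, apply Theorem \ref{inverse} to $\frac12(f-\E[f|P'])$ with $\eta/2$, and append $Q-Q(0)$. By Cauchy--Schwarz and Pythagoras, each step increases $\|\E[f|P']\|_2^2\le1$ by at least $4\eps^2$.
\end{proof}

The second tool combines the polynomial regularity lemma and the equidistribution theorem of \cite{BFHHL}; the latter is also stated as \cite[Theorem 3.4]{HHH}.

\begin{theorem}[Bhattacharyya, Fischer, Hatami, Hatami and Lovett, \cite{BFHHL}]\label{regularity}
For all $d,r,C_0\ge1$ and every non-increasing positive function $\eta$ there is $C_1$ with the following property. Every factor of degree at most $d$ and complexity at most $C_0$ has a refinement $P$ of degree at most $d$ and complexity $C\le C_1$ such that, for a random $r$-cube $\phi$,
\begin{equation}\label{eq:equi}
\max_{b\in H_r}\left|\Pr[P\circ\phi=b]-\frac1{|H_r|}\right|\le\eta(C).
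\end{equation}
\end{theorem}

In \cite{BFHHL} the equidistribution is over the \textit{consistent} tuples, meaning those whose $i$th coordinate is the restriction to a cube of some polynomial with the degree and depth of $P_i$. These are exactly the elements of $H_r$. Indeed, let $b:\ff_2^r\to\UU_s$ have degree at most $d$, where $s\le d$. Take a polynomial $R$ in new variables with degree $d$, image $\UU_s$ and $R(0)=0$. Then $b$ is obtained from $b(x)-b(0)+R(y)$ by fixing a point $y$ with $R(y)=b(0)$.

\section{Avoidable sizes}\label{avoid}

In this section polynomials are ordinary polynomials over $\ff_2$. A \textit{$d$-variety} is the common zero set of any family of polynomials of degree at most $d$. As noted by Kovács \cite{Code}, the complement of a $d$-variety has no $[d+1,1]$-flat. Indeed, on such a flat one of the defining polynomials would be nonzero at exactly one point, although its values on the flat sum to zero.

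We construct varieties whose sizes have a long prescribed block of binary digits. The plan of prescribing blocks separately and then adding the pieces comes from \cite{Indep}.

\subsection{Quadratic varieties}

\begin{lemma}\label{quadratic}
Let $M\ge0$. Every integer $0\le m<2^{M+1}$ is the size of a $2$-variety in dimension $M+2\lfloor\log_2(M+2)\rfloor$.
\end{lemma}

\begin{proof}
Put $r=\lfloor\log_2(M+2)\rfloor-1$ and $N=2^r-1$, so that $2N\le M\le4N+1$. Take variables $a_l,b_l$ for $l\in[r]$, and $x_I,y_I$ for nonempty $I\subseteq[r]$. Use the conventions $a_0=1$, $a_{r+1}=0$ and $x_\emptyset=1$. Let $Z\subseteq\ff_2^{2r+2N}$ be defined by
$$a_l=a_la_{l-1},\qquad b_l=b_la_l,\qquad a_lx_I=b_lx_{I\setminus\{l\}},\qquad b_ly_I=0$$
for all $l\in[r]$ and all $I$ with $\max I=l$.

The first two families say that, for some $s\in[0,r]$, we have $a_1=\dots=a_s=1$ and $a_l=b_l=0$ for $l>s$. So $Z$ splits into cells indexed by the words $(b_1,\dots,b_s)$ of length at most $r$. Within a cell, the remaining equations say that $x_I=\prod_{i\in I}b_i$ for $I\subseteq[s]$, and that $y_I=0$ if $b_{\max I}=1$. The cell therefore has $2^{2N-j}$ points, where
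$$j=2^s-1+\sum_{l=1}^sb_l2^{l-1}.$$
As the word varies, $j$ takes each value in $[0,2N]$ exactly once.

On $Z$, the indicator of the cell of $(\beta_1,\dots,\beta_s)$ is $(a_s+a_{s+1})\prod_{l\le s}(b_l+\beta_l+1)$. Expand the product and replace each monomial $\prod_{i\in I}b_i$ by $x_I$. This does not change the function on $Z$, and it gives a polynomial of degree at most $2$. By adding such indicators we obtain, for every $0\le m'<2^{2N+1}$, a polynomial $Q_{m'}$ of degree at most $2$ with exactly $m'$ zeros on $Z$.

Finally, let $e=M-2N\le2N+1$ and write $m=m_12^e+m_0$ with $0\le m_0<2^e$. Both $m_0$ and $m_1$ are less than $2^{2N+1}$. Add the variables $u,v,z_1,\dots,z_e$ and the equations
$$u=Q_{m_1}+Q_{m_0},\qquad Q_{m_1}+vu=0,\qquad vz_1=\dots=vz_e=0.$$
There are $m_12^e$ solutions with $v=0$ and $m_0$ solutions with $v=1$. The total number of variables is $M+2r+2$.
\end{proof}

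\subsection{Varieties of higher degree}

\begin{proposition}\label{ackermann}
Let $d\ge2$, $x\ge1$ and $n\le2A_d(x)$. Then every integer $0\le m<2^{n-2x}$ is the size of a $d$-variety in $\ff_2^n$.
\end{proposition}

\begin{proof}
We may assume $n>2x$, since otherwise $m=0$. We use induction on $d$. For $d=2$, apply Lemma \ref{quadratic} with $M=n-2x-1$. As $M+2<2^{x+1}$, it uses at most $M+2x<n$ variables, and we set the remaining ones equal to zero.

We now pass from $d$ to $d+1$. Since $A_{d+1}(1)=A_d(1)$, we may assume $x\ge2$. Put $s=2x-2\ge x$ and $N=n-s>2$, so that $m<2^{N-2}$. Let $y_0=1$, $y_i=A_d(y_{i-1})$ and $n_i=\min(2y_i,N)$. Then $n_0=2$, and $n_s=N$ because $2y_s\ge2A_{d+1}(x)\ge n$. Cutting the binary expansion of $m$ into blocks, write
$$m=\sum_{i=1}^sm_i2^{N-n_i},\qquad 0\le m_i<2^{n_i-n_{i-1}}.$$
If $n_{i-1}=N$, then $m_i=0$. Otherwise $n_{i-1}=2y_{i-1}$ and $n_i\le2A_d(y_{i-1})$, so the induction hypothesis applies. In both cases $m_i$ is the size of a $d$-variety in $\ff_2^{n_i}$. Its product with $\ff_2^{N-n_i}$ is a $d$-variety $T_i\subseteq\ff_2^N$ of size $m_i2^{N-n_i}$.

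Consider the points $(u,z)\in\ff_2^s\times\ff_2^N$ that satisfy $\sum_iu_i=1$, $u_iu_j=0$ for $i\ne j$, and $u_if(z)=0$ for every $i$ and every defining polynomial $f$ of $T_i$. Here $u$ must be a standard basis vector, and if it is the $i$th one, then the remaining condition is $z\in T_i$. This is a $(d+1)$-variety in $\ff_2^n$ of size $\sum_i|T_i|=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Let $x=\lambda_d(n)$. By Proposition \ref{ackermann}, the spectrum $Sp(n;d+1,1)$ misses $2^n-m$ for every $0\le m<2^{n-2x}$. It also misses $0$, so $\rho(n;d+1,1)\le1-4^{-x}$. If $t\in Sp(k;d+1,1)$, then every $[k,t]$-flat contains a $[d+1,1]$-flat. Hence $Sp(n;k,t)\subseteq Sp(n;d+1,1)$, which gives the bound. The two assertions about $t$ follow from Lemma \ref{greedy} and Theorem \ref{main}, respectively.
\end{proof}

\subsection{Larger fields}

Call $S\subseteq\ff_q^n$ \textit{$\ell$-thick} if $|F\cap S|\ge q^{-\ell}|F|$ for every flat $F$ that meets $S$. Such a set has no $[k,t]$-flat with $0<t<q^{k-\ell}$, so Theorem \ref{largeq} follows from the next statement.

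\begin{proposition}
Let $q\ge3$, $\ell\ge1$ and $n\ge\ell-1$. Every $m\in[\theta_{n-\ell+1},q^n]$ is the size of an $\ell$-thick subset of $\ff_q^n$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$, $K=q^{n-1}$ and $0\le\theta\le\theta_{n-1}$. Since $q\ge3$, we have $2\theta<K$. So there is no gap between the intervals $[i\theta,iK]$ and $[(i+1)\theta,(i+1)K]$ for $i\ge1$. Thus every integer in $[\theta,jK]$ is a sum of at most $j$ integers from $[\theta,K]$.

We take $S=\bigcup_{a\in\ff_q}\{a\}\times T_a$ for suitable, possibly empty, sets $T_a\subseteq\ff_q^{n-1}$.

\textbf{Case 1: $\ell=1$.} Here $m-K\in[\theta_{n-1},(q-1)K]$. Let $T_0=\ff_q^{n-1}$. By induction, we can choose the other $T_a$ to be $1$-thick with total size $m-K$. If the first coordinate is constant on a flat $F$, then the required condition for $F$ is inherited from the corresponding $T_a$. Otherwise $F$ has $|F|/q$ points in $\{0\}\times T_0$.

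\textbf{Case 2: $\ell\ge2$.} By induction, we can choose all the $T_a$ to be $(\ell-1)$-thick with total size $m$. If a flat $F$ meets $\{a\}\times T_a$, then $|F\cap S|\ge q^{1-\ell}|F\cap\{x_1=a\}|\ge q^{-\ell}|F|$.
\end{proof}

\begin{remark}
Together with Lemma \ref{greedy}, this gives $\theta_{n-k+1}\le|Sp_q(n;k,1)|<\theta_{n-k+2}$ for $q\ge3$ and $k\ge2$. So for $t=1$ the bound of Theorem \ref{largeq} is asymptotically sharp up to a factor of $q$.
\end{remark}

\section{Finding $[k,t]$-flats for almost all values $|S|$}\label{find}

We prove the following more precise version of Theorem \ref{dyadic}.

\begin{theorem}\label{words}
Let $k\ge1$ and $c^*\in\{0,1\}^{k+1}$, and let $0<\alpha<1$ not be a dyadic rational. There is $\delta>0$ such that whenever $S\subseteq\ff_2^n$ satisfies $\left||S|/2^n-\alpha\right|<\delta$, a random $k$-cube is a copy of $c^*$ with probability at least $\delta$.
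\end{theorem}

\begin{proof}[Proof of Theorem \ref{dyadic}]
Let $\delta_0$ work in Theorem \ref{words} for all words of length $k+1$. As $\alpha$ is not dyadic, we can choose $\delta\le\delta_0/2$ so small that $\left||S|/2^n-\alpha\right|<\delta$ forces $2^{k-n}<\delta_0/2$. A random $k$-cube fails to be injective with probability less than $2^{k-n}$, and the image of a random injective cube is a uniformly random $k$-flat. It remains to choose $c^*$ with $|L_{c^*}|=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps>0$. Cover the dyadic rationals of the real unit interval by open intervals of total length less than $\eps$. Cover every other point $\alpha$ by its open $\delta$-neighbourhood from Theorem \ref{dyadic}. By compactness, finitely many of these intervals suffice; say $N$ of them are of the first kind. If $m\notin Sp(n;k,t)$, then $m/2^n$ lies in one of these $N$ intervals. So there are at most $\eps2^n+N$ such values $m$.
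\end{proof}

\subsection{Proof of Theorem \ref{words}}

The case $k=1$ is clear, because the two vertices of a random $1$-cube are independent. Let $k\ge2$ and suppose that the theorem fails. Then there are sets $S^{(j)}\subseteq\ff_2^{n_j}$ whose densities tend to $\alpha$, and for which the probability of a copy of $c^*$ tends to $0$. We will show that this sequence agrees, up to a set of vanishing density, with a union of atoms of an equidistributed factor. This will force $\alpha$ to be dyadic.

Fix a non-principal ultrafilter on the indices $j$. For the rest of Section \ref{find} we adopt the following conventions.
\begin{itemize}
\item Sets, functions and factors are sequences indexed by $j$, and the index is suppressed. Sequences that agree on a member of the ultrafilter are identified. Functions are bounded uniformly in $j$.
\item Densities $\mu(\cdot)$, probabilities, expectations and norms denote limits along the ultrafilter. A set, or a family of cubes, is \textit{null} if its density is $0$.
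\item Factors have degree at most $k-1$ and complexity bounded independently of $j$. Only finitely many choices of degrees and depths are then possible, so we may regard $G$ and the groups $H(E)$ as independent of $j$.
\end{itemize}
Thus $\mu(S)=\alpha$, and the copies of $c^*$ form a null family.

\begin{definition}
A set is \textit{structured} if it is a union of atoms of some factor. A factor $P$ is \textit{regular} if $P\circ\phi$ is uniformly distributed on $H_{2k}$ for a random $2k$-cube $\phi$.
\end{definition}

Concatenating factors shows that the structured sets form a Boolean algebra. By Lemma \ref{groups}(i), a regular factor is also equidistributed on $r$-cubes for every $r\le2k$. In particular, each of its atoms has density $1/|G|$.

\begin{lemma}\label{regular}
Every factor has a regular refinement. Consequently, the density of a structured set is a dyadic rational.
\end{lemma}

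\begin{proof}
Let $\eps_j(C)$ be the least value of the left-hand side of \eqref{eq:equi}, with $r=2k$, over the refinements of the $j$th factor that have degree at most $k-1$ and complexity at most $C$. Put $\eps_j(C)=1$ if there is no such refinement. Let $\eps(C)$ be the limit of $\eps_j(C)$. If $\eps(C)=0$ for some $C$, we are done.

Otherwise $\eta(C)=\eps(C)/2$ is positive and non-increasing. Theorem \ref{regularity} gives a bounded sequence $C_j$ with $\eps_j(C_j)\le\eta(C_j)$. This sequence takes a constant value $C$ on a member of the ultrafilter. Hence $\eps(C)\le\eps(C)/2$, a contradiction.
\end{proof}

The argument rests on two propositions, which are proved in the next two subsections. The first finds a structured set that lies almost entirely in a prescribed one of $S_0$ and $S_1$.

\begin{proposition}\label{dense}
Let $U$ be structured, and let $i\in\{0,1\}$ satisfy $\mu(U\cap S_i)>0$. Then for every $\eps>0$ there is a structured set $W\subseteq U$ with $\mu(W\cap S_i)>(1-\eps)\mu(W)$.
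\end{proposition}

The second attaches a new face to the cubes of a given family. The family may be arbitrarily sparse, as long as it is not null.

\begin{proposition}\label{extend}
Let $1\le r\le k$, let $V$ and $W$ be atoms of a regular factor (possibly equal), and let $B\subseteq W$ satisfy $\mu(B)<2^{1-r}\mu(W)$. Let $\cF$ be a non-null family of $(r-1)$-cubes lying in $V$. Then with positive probability, a random $r$-cube has its lower face in $\cF$ and its upper face lies in $W\setminus B$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{words}]
We prove the following claim by induction on $r\in[0,k]$.

\smallskip
\textit{Let $U$ be structured and $c\in\{0,1\}^{r+1}$. If the copies of $c$ lying in $U$ form a null family, then $S\cap U$ differs from a structured set by a null set.}
\smallskip

If $U\cap S_{c_r}$ is null, then $S\cap U$ differs from $U$ or from $\emptyset$ by a null set. This covers the case $r=0$. So let $r\ge1$ and $\mu(U\cap S_{c_r})>0$.

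By Proposition \ref{dense} there is a structured $W_0\subseteq U$ with $\mu(W_0\setminus S_{c_r})<2^{1-r}\mu(W_0)$. By Lemma \ref{regular}, both $U$ and $W_0$ are unions of atoms of a single regular factor. By averaging, one of its atoms $W\subseteq W_0$ satisfies $\mu(B)<2^{1-r}\mu(W)$, where $B=W\setminus S_{c_r}$.

Let $V\subseteq U$ be any atom of this factor, and let $\cF$ be the family of copies of $(c_0,\dots,c_{r-1})$ lying in $V$. If $\cF$ were not null, then Proposition \ref{extend} would give a non-null family of copies of $c$ lying in $V\cup W\subseteq U$. So $\cF$ is null, and by induction $S\cap V$ differs from a structured set by a null set. Taking the union over the finitely many atoms $V\subseteq U$ proves the claim.

Now apply the claim to $c^*$, with $U$ the whole space. By Lemma \ref{regular}, $\alpha=\mu(S)$ is a dyadic rational, which is a contradiction.
\end{proof}

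\subsection{Extending cubes}

Completing cubes inside almost constant atoms is a device of Green and Tao \cite{GT} and of Kaufman and Lovett \cite{KL}. The form that we need comes from a second moment computation.

\begin{lemma}\label{condition}
Let $P$ be regular, $r\le k$ and $b\in H_r$, and let $E$ be a flat of $\ff_2^r$. Let $g$ be a function on the affine maps $\psi:E\to\ff_2^n$ that vanishes unless $P\circ\psi=b|_E$. Then, for a random $r$-cube $\phi$,
$$\E_\phi\, g(\phi|_E)\,\one[P\circ\phi=b]=\frac{|H(E)|}{|H_r|}\,\E_\psi\, g(\psi).$$
\end{lemma}

\begin{proof}
After an affine change of coordinates, $\ff_2^r=E\times E'$, with $E$ identified with $E\times\{0\}$. Let $p(\psi)$ be the proportion of the affine extensions $\phi$ of $\psi$ that satisfy $P\circ\phi=b$. It vanishes outside the event $\Omega=\{\psi:P\circ\psi=b|_E\}$. By regularity, $\Pr[\Omega]=1/|H(E)|$ and $\E p=1/|H_r|$.

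Next, $\E p^2$ is the probability that, for a random affine map $\Phi$ on $E\times E'\times E'$, the restrictions of $P\circ\Phi$ to $E\times E'\times\{0\}$ and to $E\times\{0\}\times E'$ both equal $b$. Taking these two restrictions is a homomorphism from $H(E\times E'\times E')$ to the group of pairs $(b_1,b_2)\in H_r^2$ that agree on $E$. It is surjective, since
$$(x,y,z)\mapsto b_1(x,y)+b_2(x,z)-b_1(x,0)$$
is a preimage of $(b_1,b_2)$. By Lemma \ref{groups}(i), there are $|H_r|^2/|H(E)|$ such pairs. The dimension of $E\times E'\times E'$ is at most $2k$, so regularity gives $\E p^2=|H(E)|/|H_r|^2$.

With $\kappa=|H(E)|/|H_r|$ we obtain
$$\E(p-\kappa\one_\Omega)^2=\frac{|H(E)|}{|H_r|^2}-\frac{2\kappa}{|H_r|}+\frac{\kappa^2}{|H(E)|}=0.$$
Hence $\E gp=\kappa\,\E g$ by Cauchy--Schwarz, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Let $V=P^{-1}(v)$ and $W=P^{-1}(w)$. The faces of a random $r$-cube are $\omega\mapsto x+\omega\cdot h$ and $\omega\mapsto y+\omega\cdot h$, where $x$, $y$ and $h\in(\ff_2^n)^{r-1}$ are independent and uniform.

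Let $\mathcal{K}$ be the event that the lower face belongs to $\cF$ and the upper face lies in $W$. By Lemma \ref{groups}(ii), we may apply Lemma \ref{condition} to the map $b$ that equals $v$ on $\{\omega_r=0\}$ and $w$ on $\{\omega_r=1\}$. Taking $E=\{\omega_r=0\}$ and $g=\one_{\cF}$, we get
$$\Pr[\mathcal{K}]=\frac{|H_{r-1}|}{|H_r|}\,\mu(\cF)>0.$$

Put $\beta=\mu(B)/\mu(W)$ and $f=\one_B-\beta\one_W$. Then $f$ is supported on $W$ and $\E f=0$. Define
$$\Psi(h)=\E_y\,f(y)\prod_{\omega\in\ff_2^{r-1}}\one_W(y+\omega\cdot h).$$
Let $e_r$ be the last basis vector of $\ff_2^r$. Expand the square, and apply Lemma \ref{condition} with $b$ the constant map $w$ and with $E=\{0,e_r\}$. This gives
$$\E_h\Psi(h)^2=\E_\phi\, f(\phi(0))f(\phi(e_r))\,\one[P\circ\phi\equiv w]=\frac{|H_1|}{|H_r|}(\E f)^2=0.$$
By Cauchy--Schwarz, $\E_{x,h}\one_{\cF}(x,h)\Psi(h)=0$. In other words,
$$\Pr[\mathcal{K}\text{ and }y\in B]=\beta\Pr[\mathcal{K}].$$
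The substitution $y\mapsto y+\omega\cdot h$ preserves both the distribution and the event $\mathcal{K}$. So the same equality holds for each of the $2^{r-1}$ vertices of the upper face. By the union bound, the probability in the statement is at least $(1-2^{r-1}\beta)\Pr[\mathcal{K}]>0$.
\end{proof}

\subsection{Finding a dense atom}

\begin{proof}[Proof of Proposition \ref{dense}]
Let $\gamma$ be the supremum of $\mu(Y\cap S_i)/\mu(Y)$ over all non-null structured sets $Y\subseteq U$. Then $\gamma>0$, and we must show that $\gamma=1$. Suppose that $\gamma<1$, and put
$$\tau=\min(\gamma,1-\gamma)^{2^k},\qquad \xi=2^{-k-1}\tau.$$
Choose a structured $W\subseteq U$ with $\mu(W\cap S_i)>(\gamma-\xi)\mu(W)$. By Lemma \ref{regular} and averaging, we may assume that $W=P^{-1}(w)$ is an atom of a regular factor $P$. The groups $G$ and $H_k$ below refer to this factor.

Let $f=\one_W(\one_{S_i}-\gamma)$ and $\eta=2^{-k-2}\tau/|H_k|$. By Corollary \ref{weak}, there is a refinement $P'$ of $P$ such that
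$$f=f_1+f_2,\qquad f_1=\E[f|P'],\qquad \|f_2\|_{U^k}\le\eta.$$
The function $f_1$ is supported on $W$. By the definition of $\gamma$, we have $\E f\one_Y\le0$ for every atom $Y$ of $P'$. Therefore
\begin{equation}\label{eq:l1}
\|f_1\|_1=\sum_Y|\E f\one_Y|=-\E f\le\xi\mu(W)=\frac{\xi}{|G|}.
\end{equation}

We now count the copies of $c^*$ lying in $W$. Their density is $\E_\phi\prod_{\omega\in\ff_2^k}g_\omega(\phi(\omega))$, where $g_\omega$ is the indicator of $W\cap S_{\chi_{c^*}(\omega)}$. Each $g_\omega$ equals $\gamma\one_W+f$ or $(1-\gamma)\one_W-f$. Replace these functions, one at a time, by $\gamma\one_W$ or $(1-\gamma)\one_W$, respectively. After all $2^k$ replacements the expectation is at least $\tau/|H_k|$, by regularity.

Up to sign, each replacement changes the expectation by a term
$$\E_\phi\, f(\phi(\omega))\prod_{\omega'\ne\omega}u_{\omega'}(\phi(\omega')),\qquad\text{where } 0\le u_{\omega'}\le\one_W.$$
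By \eqref{eq:gcs}, the contribution of $f_2$ to this term is at most $\eta$ in absolute value. By Lemma \ref{condition} with $E=\{\omega\}$, and by \eqref{eq:l1}, the contribution of $f_1$ is at most
$$\E_\phi\,|f_1(\phi(\omega))|\,\one[P\circ\phi\equiv w]=\frac{|G|}{|H_k|}\|f_1\|_1\le\frac{\xi}{|H_k|}.$$
So the copies of $c^*$ have density at least
$$\frac{\tau-2^k\xi}{|H_k|}-2^k\eta=\frac{\tau}{4|H_k|}>0.$$
This contradicts the fact that they form a null family.
\end{proof}

\section{Concluding remarks}

Theorem \ref{words} also decides which configurations are unavoidable, and not only which intersection sizes. A set of the form $L_c$ meets every flat in an affine copy of some $L_{c'}$. This follows by induction on the dimension, since a flat either lies in one of the two faces or is halved by them. As the sets $L_c$ have all possible sizes, we obtain a zero-one law. If $A\subseteq\ff_2^k$ is affinely equivalent to some $L_c$, then for almost all $m$, every $m$-element set meets some $k$-flat in a copy of $A$. For any other $A$, no size $m$ has this property.

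Our proof of Theorem \ref{main} gives no explicit rate, so we have no upper bound on $1-\rho(n;k,t)$ to set against Theorem \ref{slow}. One obstacle is that, as far as we know, Theorem \ref{inverse} has explicit bounds only for $k\le6$; see \cite{Mil}. It would be interesting to decide whether $1-\rho(n;3,1)\le n^{-\eps}$ for some $\eps>0$ and all large $n$. More generally, is there for every $k$ some $d$ such that $1-\rho(n;k,t)=O(1/\lambda_d(n))$ for all $t$? Theorem \ref{slow} shows that $d$ would have to grow with $k$.

The binary field enters the proof through Lemma \ref{groups}(ii): any two atoms can be placed on the two faces of a cube. Over a larger field a flat splits into $q\ge3$ parallel parts, and the values of a linear function on these parts cannot be prescribed freely. For $q\ge3$ it remains open to determine the pairs $(k,t)$ with $\rho_q(n;k,t)\to1$.

\end{document}
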